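# Sharp local energy decay for linear water waves around a fixed obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact rate of local energy decay for two-dimensional linear gravity waves in deep water around a fixed obstacle. For data with spatial weight $s$ and regularity $m$ the rate is $t^{-\gamma}$, where $\gamma=\min\{4,\,2sm/(1+s+m)\}$. We prove a matching lower bound for all $s,m>0$ and every admissible obstacle. For the data treated by Maity, Ocqueteau and Tucsnak, this replaces an exponent below $1/16$ by $2s/(s+2)$, and by $2$ when the data have bounded support. We also compute the leading late-time term. The obstacle needs no regularity and may overhang its waterline.

## 1. Introduction

### 1.1 Setting

Let $\mathbb H=\{X=(x,y):y>0\}$, where $y$ is the depth. Let $x_-\le x_+$. The free surface is $\mathcal E=\mathbb R\setminus[x_-,x_+]$, placed on $y=0$. For $0\le\sigma<1$ put
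$$d_1=x-x_+,\qquad d_2=x_--x,\qquad b_j=d_j-\sigma y,\qquad Q_j=\{y>0,\ b_j>0\}.$$
Our only assumption on the fluid domain is the following.

**(G)** $\Omega\subset\mathbb H$ is open and connected, $\mathbb H\setminus\Omega$ is bounded, and $Q_1\cup Q_2\subset\Omega$ for some $\sigma\in[0,1)$.

The case $\sigma=0$ is John's condition [J]. The general case is the strict form of the $45^\circ$ condition of Simon and Ursell [SU]. Some condition is needed, because other obstacles can trap waves [M]. Fix $R_0\ge1$ such that the ball $B_{R_0}$ contains $\mathbb H\setminus\Omega$ and $[x_-,x_+]\times\{0\}$.

We write $\|\cdot\|$ for the norm of $L^2(\mathcal E)$, and $\|f\|_{L^2_s}=\|\langle x\rangle^sf\|$. Let $W$ be the space of $\phi\in H^1_{\rm loc}(\Omega)$ with $\nabla\phi\in L^2(\Omega)$ and trace in $L^2(\mathcal E)$. The trace exists because $Q_j\subset\Omega$. By Poincaré's inequality, $W$ is a Hilbert space for each of the norms
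$$\|\phi\|_{W,N}^2=\|\nabla\phi\|_{L^2(\Omega)}^2+N\|\phi\|^2\quad(N>0),\qquad \|\cdot\|_W=\|\cdot\|_{W,1}.$$

Let $Df\in W$ be the extension of $f$ with least Dirichlet integral. The Dirichlet-to-Neumann operator $\Lambda$ is the self-adjoint operator on $L^2(\mathcal E)$ associated with the closed form $\|\nabla Df\|^2_{L^2(\Omega)}$. It is nonnegative and injective. We have $\Lambda f=f'$ exactly when some $\phi\in W$ with trace $f$ satisfies
$$\int_\Omega\nabla\phi\cdot\nabla\eta=\int_{\mathcal E}f'\eta\qquad(\eta\in W),\tag{1}$$
and then $\phi=Df$.

After rescaling time so that gravity equals $1$, the water-wave equation is
$$v_{tt}+\Lambda v=0,\qquad v(0)=v_0,\quad v_t(0)=v_1.$$
Fix $R$ with $[x_-,x_+]\subset(-R,R)$, and put $\Omega_R=\Omega\cap B_R$ and $\mathcal E_R=\mathcal E\cap(-R,R)$. The local energy and the data norms are
$$E_R(t)=\tfrac12\|\nabla Dv(t)\|_{L^2(\Omega_R)}^2+\tfrac12\|v_t(t)\|^2_{L^2(\mathcal E_R)},$$
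$$\mathcal N_{s,m}=\|v_0\|_{L^2_s}+\|v_1\|_{L^2_s}+\|\Lambda^{(m+1)/2}v_0\|+\|\Lambda^{m/2}v_1\|.$$

### 1.2 Previous results

Maity, Ocqueteau and Tucsnak [MOT] consider a hull that is a $C^2$ graph over $(x_-,x_+)$ and meets the surface non-tangentially. Such a hull satisfies (G) with $\sigma=0$. By their Lemma 5.1 and Theorem 5.4, their operator is our $\Lambda$, and in their geometry $\mathcal D(\Lambda)=H^1(\mathcal E)$ and $\mathcal D(\Lambda^{1/2})=H^{1/2}(\mathcal E)$. So $m=1$ corresponds to data in $H^1\times H^{1/2}$.

Their main result, Theorem 3.5, is
$$E_R(t)\le C\,\mathcal N_{s,1}^2\,\langle t\rangle^{-2\beta/(29+3\beta)}\log(2+|t|),\qquad 1\le s<\tfrac32,\quad 0<\beta<s-\tfrac12 .$$
For data of bounded support they obtain every exponent below $2m/(19m+13)$, for $m\ge1$ (Corollary 3.6 and Proposition 9.3).

Earlier, Weber [W] obtained an $O(t^{-1})$ bound. As described in [MOT], it requires a special symmetric geometry and symmetric, regular, localized data with zero mean, and it controls the kinetic energy only away from the boundary. The limiting absorption principle goes back to Hazard and Loret [HL]. I know of no stronger local energy decay rates for this problem.

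### 1.3 New results

Assume (G) throughout.

**Theorem 1 (sharp rate).** *Let $s,m>0$ and*
$$\gamma=\min\Big\{4,\ \frac{2sm}{1+s+m}\Big\}.$$
*Then $E_R(t)\le C\langle t\rangle^{-\gamma}\mathcal N_{s,m}^2$ for all $t$, where $C$ depends only on $s,m,\sigma,R_0,R$.*

*This is optimal for every $\Omega$: there is $c>0$ such that, for each large $T$, some nonzero data satisfy $E_R(T)\ge c\,T^{-\gamma}\mathcal N_{s,m}^2$.*

**Theorem 2 (bounded support).** *Let $0<m\le2$. If $v_0,v_1$ vanish for $|x|>M$, then*
$$E_R(t)\le C_M\langle t\rangle^{-2m}\mathcal N_{0,m}^2 .$$
*For $M\ge R$ this is optimal in the same sense if $m\le1$. It is optimal for all $m\le2$ if $\mathcal D(\Lambda)=H^1(\mathcal E)$, in particular in the geometry of [MOT].*

**Theorem 3 (late-time tail).** *Suppose that either $\mathcal N_{s,m}<\infty$ with $2sm/(1+s+m)>4$, or the data have bounded support and $\mathcal N_{0,2}<\infty$. Then, as $|t|\to\infty$,*
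$$t^2v_t\to-\frac2\pi\int_{\mathcal E}v_1\ \text{ in }L^2(\mathcal E_R),\qquad t^2\nabla Dv\to0\ \text{ in }L^2(\Omega_R).$$
*In particular $t^4E_R(t)\to2\pi^{-2}|\mathcal E_R|\,\big|\int_{\mathcal E}v_1\big|^2$, whatever the shape of the obstacle.*

The decay exponents compare as follows.

| Data | [MOT] | This paper (optimal) |
|---|---|---|
| $H^1\times H^{1/2}$, weight $1\le s<3/2$ | $<1/16$ | $2s/(s+2)\in[2/3,\,6/7)$ |
| $H^1\times H^{1/2}$, bounded support | $<1/16$ | $2$ |
| arbitrarily high weight and regularity | $<2/19$ | $4$ |

**Method.** We use integrals along slanted rays, as in the uniqueness proof of [SU], which extends John's vertical integrals. We split solutions into cut-off waves and a finite-energy remainder, as in [KM] and [MOT, §7].

The new step is to add the ray identities to the equation. This gives an overdetermined holomorphic system with a left inverse whose norm does not depend on the obstacle. Since (G) is invariant under dilation, we obtain estimates without loss for all frequency derivatives of the scattering solutions, at all frequencies. Decay then follows from non-stationary phase. The proofs use no result of [MOT].

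Functions are complex-valued. Real examples in the lower bounds are obtained by taking real or imaginary parts. By time reversal we may assume $t>0$.

## 2. Wave amplitudes in a wedge

On $\mathcal A_\rho=\mathbb H\cap\{\rho<|X|<2\rho\}$, Poincaré's inequality and scaling give
$$\|\eta\|_{L^2(\mathcal A_\rho)}\le C\rho\|\nabla\eta\|_{L^2(\mathcal A_\rho)}+C\|\eta(\cdot,0)\|_{L^1(\rho<|x|<2\rho)}.\tag{2}$$
Let $\zeta\in C_c^\infty(B_2)$ be radial and equal to $1$ near $\overline{B_1}$, and put $\zeta_\rho=\zeta(\cdot/\rho)$. By (2), $\zeta_\rho\eta\to\eta$ in $W$ as $\rho\to\infty$. So the subspace $W_c$ of functions with bounded support is dense in $W$.

Let $z\in\mathbb C$ lie within distance $1/4$ of $[1/2,2]$. Define the bilinear form and the free waves
$$a_z(\phi,\eta)=\int_\Omega\nabla\phi\cdot\nabla\eta-z\int_{\mathcal E}\phi\eta,\qquad \psi_j^\pm=e^{\pm izd_j-zy}.$$
Put $\mu_\pm=1\mp i\sigma$ and $\kappa=(1+\sigma^2)/2<1$. Then $\psi_j^\pm=e^{\pm izb_j}e^{-z\mu_\pm y}$, and $\operatorname{Re}(z\mu_\pm)>1/8$.

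On $Q_j$ use Cartesian coordinates $(d,y)$ with $d=d_j$. For $b>0$ define
$$J_j^\pm u(b)=u(b,0)+\mu_\pm\int_0^\infty e^{-z\mu_\pm y}\,(u_y\pm iu_d)(b+\sigma y,y)\,dy,\qquad A_j^\pm u=e^{\pm izb}J_j^\pm u .$$
By Cauchy–Schwarz, $J=(J_j^\pm)_{j,\pm}$ maps $W$ into $L^2(0,\infty)^4$. It is uniformly bounded and holomorphic in $z$. For a smooth function $\vartheta=\vartheta(b_j)$, direct calculation gives
$$A_j^\mp(\vartheta\psi_j^\pm)=\vartheta\mp\frac{i\kappa}z\vartheta',\qquad A_j^\pm(\vartheta\psi_j^\pm)=\pm\frac{i\mu_\mp}{2z}\vartheta'e^{\pm2izb}.\tag{3}$$

**Lemma 4.** *For $u\in W$ and $\vartheta\in C_c^\infty(0,\infty)$,*
$$a_z\big(u,\vartheta(b_j)\psi_j^\pm\big)=\mp i\int_0^\infty\vartheta'\,A_j^\pm u\,db.\tag{4}$$
*If $z=\lambda\in[1/2,2]$, then*
$$\|u\|_W^2\le C_\sigma\big(|a_\lambda(u,\bar u)|+\|Ju\|_{L^2}^2\big).\tag{5}$$

*Proof.* Let $\eta=\vartheta\psi_j^\pm$, which decays exponentially in $y$. Integration by parts gives
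$$\int_{Q_j}(u_d\eta_y-u_y\eta_d)-\int_{y=0}u\,\eta_d=0 .$$
Multiply this by $\pm i$ and add it to $a_z(u,\eta)$. The terms containing the undifferentiated $\vartheta$ cancel. What remains is
$$\int_{Q_j}\vartheta'\psi_j^\pm\,\mu_\pm(u_d\mp iu_y)\mp i\int_{y=0}\vartheta'\psi_j^\pm u,$$
which is the right side of (4).

For real $\lambda$, Cauchy–Schwarz gives
$$|u(b,0)-J_j^\pm u(b)|^2\le\frac\kappa\lambda\int_0^\infty|u_y\pm iu_d|^2(b+\sigma y,y)\,dy .$$
Integrate in $b$ and sum over $j$ and both signs, using $\sum_\pm|u_y\pm iu_d|^2=2|\nabla u|^2$. This yields
$$\sqrt\lambda\,\|u\|\le\sqrt\kappa\,\|\nabla u\|_{L^2(\Omega)}+\|Ju\|_{L^2}.$$
Since $\kappa<1$, (5) follows. ∎

Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
$$w_j^\pm=\chi(b_j)\psi_j^\pm,\qquad \ell_j^\pm(\eta)=\mp i\int\chi'A_j^\pm\eta\,db .$$
The functionals $\ell_j^\pm$ are uniformly bounded on $W$ and holomorphic in $z$. Identity (4) is local in $b$, so it also holds for $u=w_k^\pm$.

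Apply (4) with $\vartheta=\chi-\chi(\cdot-n)$ and let $n\to\infty$. We obtain
$$a_z(w_j^\pm,\eta)=\ell_j^\pm(\eta)\tag{6}$$
for every $\eta\in W$ that vanishes for large $b_j$. If $\operatorname{Im}z>0$, then $w_j^+\in W$, and (6) with the sign $+$ holds for all $\eta\in W$.

## 3. Scattering solutions at all frequencies

Let $f\in L^2(\mathcal E)$ have bounded support, and let $c^-\in\mathbb C^2$ be given incoming amplitudes. We seek $(\phi,c^+)\in W\times\mathbb C^2$ such that
$$u=\phi+\sum_j(c_j^+w_j^++c_j^-w_j^-)\quad\text{satisfies}\quad a_z(u,\eta)=\int_{\mathcal E}f\eta\quad(\eta\in W_c).\tag{7}$$
By (6) and density, this is equivalent to
$$a_z(\phi,\cdot)+\sum_j(c_j^+\ell_j^++c_j^-\ell_j^-)=f\quad\text{in the dual space }W'.\tag{8}$$

Let $f_j$ be $f$ on the $j$-th half-line, as a function of $d_j$. Test (8) with $\vartheta\psi_j^\pm$ and use (4) and (6). This gives
$$(A_j^\pm u)'=\mp ie^{\pm izb}f_j .\tag{9}$$
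In particular $A_j^\pm u$ is constant for large $b$. For real $z$, (3) and $J\phi\in L^2$ force
$$A_j^\pm u(\infty)=c_j^\mp .\tag{10}$$

**Proposition 5.** *There are $\varepsilon,C>0$, depending only on $\sigma$, with the following properties. For $z=\lambda\in[1/2,2]$, problem (7) has a unique solution $(\phi,c^+)$. It extends to a holomorphic family of solutions on the disc $|z-\lambda|<\varepsilon$. On this disc:*

- *if $f=0$, then $\|\phi\|_W+|c^+|\le C|c^-|$;*
- *if $c^-=0$ and $\operatorname{Im}z>0$, then $u|_{\mathcal E}=(\Lambda-z)^{-1}f$.*

*Proof.* Define $P(z):W\times\mathbb C^2\to W'\times L^2(0,\infty)^4$ and a right side $\mathcal G(z)$ by
$$P(z)(\phi,c^+)=\Big(a_z(\phi,\cdot)+\sum_jc_j^+\ell_j^+,\ \ \big(J_j^\pm[\phi+c_j^+(\chi-1)\psi_j^+]\big)_{j,\pm}\Big),$$
$$\mathcal G(z)=\Big(f-\sum_jc_j^-\ell_j^-,\ \ \Big(\pm i\int_b^\infty e^{\pm iz(r-b)}f_j(r)\,dr-c_j^-J_j^\pm[(\chi-1)\psi_j^-]\Big)_{j,\pm}\Big).$$
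Both are holomorphic. By (3), $\|P(z)\|\le C$, and $\|\mathcal G(z)\|\le C|c^-|$ when $f=0$. Integrating (9) from infinity shows that (8) and (10) together imply $P(z)(\phi,c^+)=\mathcal G(z)$.

*Step 1: $P(\lambda)$ is bounded below.* Let $\delta=\|P(\lambda)(\phi,c^+)\|$. Then
$$\|J\phi\|_{L^2}\le C(\delta+|c^+|),\qquad |a_\lambda(\phi,\bar\phi)|\le C(\delta+|c^+|)\|\phi\|_W .$$
So (5) gives $\|\phi\|_W\le C(\delta+|c^+|)$.

Put $\nu=\kappa\lambda^{-1}\int(\chi')^2$. The second component of $P$ and (3) give
$$\ell_j^-(\phi)=-ic_j^+\int\chi'\Big(\chi-1-\frac{i\kappa}\lambda\chi'\Big)db+O(\delta)=\Big(\frac i2-\nu\Big)c_j^++O(\delta).$$
Also $\ell_j^+(\bar\phi)=\overline{\ell_j^-(\phi)}$. Evaluate the first component of $P$ at $\bar\phi$ and take imaginary parts. This gives
$$|c^+|^2\le C\delta\,(\|\phi\|_W+|c^+|).$$
Hence $\|\phi\|_W+|c^+|\le C\delta$.

Since the spaces are Hilbert spaces, $P(\lambda)$ has a left inverse $\Pi_0$ of norm at most $C$. For $|z-\lambda|<\varepsilon$, with $\varepsilon$ small, the operator $\Pi(z)=(\Pi_0P(z))^{-1}\Pi_0$ is a holomorphic left inverse of $P(z)$, of norm at most $2C$.

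*Step 2: solvability for $\operatorname{Im}z>0$.* The Lax–Milgram lemma gives $\phi'\in W$ with $a_z(\phi',\cdot)=f-\sum c_j^-\ell_j^-$. The function $u=\phi'+\sum c_j^-w_j^-$ satisfies (9). For $b>2$, the function $A_j^+u-c_j^-=e^{izb}J_j^+\phi'$ is square integrable. Therefore $A_j^+u(\infty)=c_j^-$.

Define $c_j^+=A_j^-u(\infty)$ and $\phi=\phi'-\sum c_j^+w_j^+\in W$. Then (8) and (10) hold, so $P(z)(\phi,c^+)=\mathcal G(z)$. If $c^-=0$, then $u|_{\mathcal E}=(\Lambda-z)^{-1}f$ by (1).

*Step 3: continuation.* The pair found in Step 2 must equal $\Pi(z)\mathcal G(z)$. So $P\Pi\mathcal G=\mathcal G$ in the upper half-disc, and by analyticity in the whole disc. This proves existence and the two listed properties. For real $z$ every solution satisfies (10), so uniqueness follows from Step 1. ∎

For two solutions $u,\tilde u$ at the same real $\lambda$ we have Green's formula
$$\int_{\mathcal E}(f\tilde u-\tilde fu)=i\sum_j(c_j^-\tilde c_j^+-c_j^+\tilde c_j^-).\tag{11}$$
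To see this, compute $\int f\tilde\phi$ from (8). By (9) and (10), $\int fw_j^\pm=\ell_j^\pm(u)\pm ic_j^\mp$. By (3), $\ell_j^\mp(w_j^\pm)=\nu\pm i/2$. Hence $\int f\tilde u$ is the sum of an expression symmetric in $u,\tilde u$ and half the right side of (11).

**Dilation.** For every $N>0$, the domain $N\Omega$ satisfies (G) with the same $\sigma$. The change $u\mapsto u(\cdot/N)$, $f\mapsto N^{-1}f(\cdot/N)$ turns $\lambda$ into $\lambda/N$ and $\|\cdot\|_{W,N}$ into $\|\cdot\|_W$. Replacing $w_j^\pm$ by
$$w_{j,N}^\pm=\chi(Nb_j)\psi_j^\pm$$
changes only $\phi$ in (7). So (7) is uniquely solvable for every $\lambda>0$, and (11) holds.

Let $\Phi_j(\lambda)$ be the solution with $f=0$ and $c_k^-=\delta_{jk}$. We call a function $p$ on $[N/2,2N]$, with values in a Banach space, a *symbol of size $\beta$* if
$$\|\partial_\lambda^np\|\le C_n\beta N^{-n}\qquad(n\ge0),$$
with $C_n$ independent of $N$. For $W$-valued functions we use the norm $\|\cdot\|_{W,N}$.

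**Proposition 6.** *Let $\lambda\in[N/2,2N]$.*

*(a) For every $N>0$,*
$$\Phi_j=w_{j,N}^-+\sum_kS_{kj}w_{k,N}^++\Psi_{j,N},\tag{12}$$
*where $S_{kj}\in\mathbb C$ and $\Psi_{j,N}\in W$ are symbols of size $1$. The constants depend only on $\sigma$.*

*(b) For $N\le1$,*
$$\Phi_j=\psi_j^-+\sum_k\tilde S_{kj}w_{k,N}^++\tilde\Psi_{j,N},\tag{13}$$
*where $\tilde S_{kj}$ and $\tilde\Psi_{j,N}$ are symbols of size $N^{3/4}$. The constants depend only on $\sigma$ and $R_0$.*

*Proof.* Part (a) follows from Proposition 5 on $N\Omega$ and Cauchy's estimates.

For (b), work on $N\Omega$, whose obstacle lies in $B_r$ with $r=NR_0$. Let $k$ be the index other than $j$. Then $\psi_j^-=c^0\psi_k^+$ with $c^0=e^{iz(x_+-x_-)}$. Hence
$$\psi_j^-=\phi^0+c^0w_k^++w_j^-,\qquad\phi^0=(1-\chi(b_1)-\chi(b_2))\psi_j^- .$$
On the support of $\phi^0$ we have $|d_j|\le C+y$, so $\phi^0$ decays exponentially. It is a holomorphic $W$-valued function of $z$.

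This decomposition satisfies the second component of the equation $P(\phi,c^+)=\mathcal G$ exactly. In the first component it leaves the error $\eta\mapsto a_z(\psi_j^-,\eta)$, $\eta\in W_c$. Since $\psi_j^-$ solves the problem without obstacle, $a_z(\psi_j^-,(1-\zeta_r)\eta)=0$. So, by (2),
$$|a_z(\psi_j^-,\eta)|=|a_z(\psi_j^-,\zeta_r\eta)|\le Cr\|\nabla\eta\|_{L^2}+C\|\eta\|_{L^1(\mathcal E\cap(-2r,2r))}\le Cr^{3/4}\|\eta\|_W .$$
The last step uses Hölder's inequality and the $L^4$ trace inequality on the fixed parallelograms $\{0<b_i<3R_0,\ 0<y<1\}$. Now apply $\Pi(z)$ to the error and use Cauchy's estimates. ∎

## 4. Estimates at one dyadic frequency

### 4.1 Spectral representation

For $f\in L^2(\mathcal E)$ with bounded support, put $\mathcal F_jf(\lambda)=\int_{\mathcal E}f\,\overline{\Phi_j(\lambda)}$. Let $u$ solve (7) with $c^-=0$. Apply (11), first with $\tilde u=\Phi_j$ and then with $\tilde u=\bar u$. This gives
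$$c_j^+=i\int_{\mathcal E} f\Phi_j,\qquad\operatorname{Im}\int_{\mathcal E} u\bar f=\tfrac12|c^+|^2 .$$

By Proposition 5, $\langle(\Lambda-z)^{-1}f,f\rangle$ extends continuously from the upper half-plane to $(0,\infty)$, with boundary value $\int u\bar f$. Also $\ker\Lambda=0$, and $f$ and $\bar f$ have the same spectral measure. By Stone's formula, the spectral measure of $f$ is
$$\frac1{2\pi}\sum_j|\mathcal F_jf(\lambda)|^2\,d\lambda .\tag{14}$$

For $p\in C_c^\infty(N/2,2N)$ put $U_j[p]=\int p(\lambda)\Phi_j(\lambda)\,d\lambda$. Insert (12), and apply Plancherel's theorem in $d_k$ to the wave terms. This shows that $U_j[p]\in W$ and
$$\|U_j[p]\|_{W,N}\le CN^{1/2}\|p\|_{L^2}.\tag{15}$$
Integrate (7) in $\lambda$ and use (1) and the density of $W_c$. We find that $U_j[p]$ is the extension $D$ of its own trace, and that
$$\Lambda\,U_j[p]=U_j[\lambda p]\quad\text{on }\mathcal E .\tag{16}$$
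Polarizing (14) therefore gives
$$D\,p(\Lambda)f=\frac1{2\pi}\sum_j\int p(\lambda)\,\mathcal F_jf(\lambda)\,\Phi_j(\lambda)\,d\lambda .\tag{17}$$

### 4.2 Non-stationary phase

Put
$$L=L(t,N)=\frac t{8\sqrt N}.$$
Up to a constant, this is the distance travelled in time $t$ by waves of wavenumber $N$. If $p$ is a symbol of size $\beta$ with compact support in $(N/2,2N)$, then for every $n$
$$\Big\|\int e^{i(\pm t\sqrt\lambda+r\lambda)}p(\lambda)\,d\lambda\Big\|\le C_n\beta N\langle t\sqrt N\rangle^{-n}\qquad(|r|\le2L).\tag{18}$$
Indeed, with $\lambda=N\mu$ the phase is $t\sqrt N(\pm\sqrt\mu+r'\mu)$, where $|r'|\le1/4$. On $[1/2,2]$ the derivative of the bracket has modulus at least $1/10$. So (18) follows by integrating by parts $n$ times.

Fix $h\in C_c^\infty(1/2,2)$. Define
$$O_N\phi=\big(\phi|_{\mathcal E_R},\ N^{-1/2}\nabla\phi|_{\Omega_R}\big),\qquad \mathcal K_Nf=O_ND\,e^{\pm it\sqrt\Lambda}h(\Lambda/N)f,$$
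with values in $Y=L^2(\mathcal E_R)\times L^2(\Omega_R)^2$. On $\mathcal E$, let $d$ denote the distance to $[x_-,x_+]$.

**Lemma 7.** *Let $t\ge1$, $L\ge2R$ and $n\ge0$.*

*(a) If $N\ge1$, then*
$$\|\mathcal K_Nf\|_Y\le C\|f\|_{L^2(d>L)}+C_n(t\sqrt N)^{-n}\|f\|.$$

*(b) If $N\le1$, then*
$$\|\mathcal K_Nf\|_Y\le CN^{1/2}\|f\|_{L^2(d>L)}+C_nN\langle t\sqrt N\rangle^{-n}\big(\|f\|+\|f\|_{L^1(d\le L)}\big).$$

*(c) If $N\le1$ and $I_N=\pi^{-1}\int e^{\pm it\sqrt\lambda}h(\lambda/N)\,d\lambda$, then*
$$\Big\|\mathcal K_Nf-\Big(I_N\int_{\mathcal E} f,\ 0\Big)\Big\|_Y\le CN^{1/2}\|f\|_{L^2(d>L)}+C_nN^{5/4}\langle t\sqrt N\rangle^{-n}\|f\|_{L^2_2}.$$

*Proof.* Split $f$ into its far part on $\{d>L\}$ and its near part $f^\flat$ on $\{d\le L\}$.

(a) By the spectral theorem $\|\mathcal K_N\|\le C$, which handles the far part. For $f^\flat$, insert (12) into both $\mathcal F_jf^\flat$ and $\Phi_j$ in (17).

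In $\mathcal F_jf^\flat$, the term containing $\Psi_{j,N}$ is a symbol of size $N^{-1/2}\|f\|$. Each wave term is a superposition of exponentials $e^{\pm i\lambda d}$ with $d\le L$, times a symbol of size $1$. The total weight of the superposition is at most $\|f^\flat\|_{L^1}\le(2L)^{1/2}\|f\|$.

In $O_N\Phi_j$, the term containing $\Psi_{j,N}$ is a $Y$-valued symbol of size $1$. At each point of $\mathcal E_R$ or $\Omega_R$, a wave term or its gradient is $e^{\pm i\lambda d_k}$, with $0\le d_k\le2R\le L$, times a symbol of size $N$.

So (18) applies to every product. The remaining powers of $N$ and $L$ are absorbed by increasing $n$, because $t,N\ge1$.

(b) By (13),
$$O_N\Phi_j=(1,0)+\text{a symbol of size }N^{1/4}.$$
Then (17), Cauchy–Schwarz and (14) give $\|\mathcal K_N\|\le CN^{1/2}$, first on functions of bounded support and then by density. This handles the far part. For the near part, (13) gives
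$$\mathcal F_jf^\flat=\int f^\flat e^{i\lambda d_j}+\sum_k\overline{\tilde S_{kj}}\int f^\flat\chi(Nd_k)e^{-i\lambda d_k}+\int f^\flat\,\overline{\tilde\Psi_{j,N}} .$$
The last term is a symbol of size $N^{1/4}\|f\|$. On the support of $f^\flat$ we have $|d_j|\le L+2R\le2L$. So (18) proves (b).

(c) Note that $\|\langle x\rangle f\|_{L^1}\le C\|f\|_{L^2_2}$. In the proof of (b), every near term gains a factor $N^{1/4}$, except the product of $\int f^\flat e^{i\lambda d_j}$ with $(1,0)$. In that term write
$$e^{i\lambda d_j}=1+i\lambda d_j\int_0^1e^{i\theta\lambda d_j}\,d\theta .$$
By (18), the second summand gains a factor $N$. The first summand, summed over $j$, gives $(I_N\int f^\flat,0)$. Finally $|\int(f-f^\flat)|\le CL^{-1}\|f\|_{L^2_2}$ with $L^{-1}\le8N^{1/2}$, and $|I_N|\le C_nN\langle t\sqrt N\rangle^{-n}$. ∎

## 5. Upper bounds and the tail

For bounded $t$ the upper bounds follow from conservation of energy, so let $t$ be large. Choose $h\ge0$ with $\sum_{N\in2^{\mathbb Z}}h(\lambda/N)=1$ on $(0,\infty)$. Put $v^N=h(\Lambda/N)v$. Since $\ker\Lambda=0$, the series $\sum v^N$ converges to $v$ in the energy norm. The quantity $E_R^{1/2}$ is a seminorm dominated by that norm.

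Write $h_\pm(\mu)=\mu^{\pm1/2}h(\mu)$. Then
$$v_t^N=-\sin(t\sqrt\Lambda)\,h_+(\Lambda/N)\,N^{1/2}v_0+\cos(t\sqrt\Lambda)\,h(\Lambda/N)\,v_1,$$
$$N^{1/2}v^N=\cos(t\sqrt\Lambda)\,h(\Lambda/N)\,N^{1/2}v_0+\sin(t\sqrt\Lambda)\,h_-(\Lambda/N)\,v_1 .$$
So $E_R[v^N]^{1/2}$ is bounded by finitely many terms $\|\mathcal K_Nf\|_Y$, with $f=N^{1/2}v_0$ or $f=v_1$ and with cutoffs $h,h_\pm$. We will use the elementary bounds
$$\|f\|_{L^2(d>L)}\le CL^{-s}\|f\|_{L^2_s}\quad(L\ge2R),\qquad\sum_{N\le1}N^\alpha\langle t\sqrt N\rangle^{-n}\le Ct^{-2\alpha}\quad(n>2\alpha>0).$$

**Low frequencies.** Let $v^{\rm lo}=\sum_{N\le1}v^N$ and sum Lemma 7(b). The far terms contribute $O(t^{-s})$. If $s>1/2$, then $L^2_s\subset L^1$ and the near terms contribute $O(t^{-2})$. If $s\le1/2$, the bound $\|f\|_{L^1(d\le L)}\le(2L)^{1/2}\|f\|$ shows that they contribute $O(t^{-1})$, which is $O(t^{-s})$. Hence, for all $s>0$,
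$$E_R[v^{\rm lo}]^{1/2}\le C(t^{-2}+t^{-s})\big(\|v_0\|_{L^2_s}+\|v_1\|_{L^2_s}\big).\tag{19}$$

**High frequencies.** Let $v^{\rm hi}=v-v^{\rm lo}$, and let $\mathcal H(\mu)$ be the conserved total energy of $\mathbf 1_{[\mu,\infty)}(\Lambda)v$. Then $\mathcal H(\mu)\le\mu^{-m}\mathcal N_{0,m}^2$. For fixed data with $\mathcal N_{0,m}<\infty$, we even have $\mathcal H(\mu)=o(\mu^{-m})$.

Let $N_*\ge1$ be dyadic with $L(t,N_*)\ge2R$. Use Lemma 7(a) for $N\le N_*$ and conservation of energy for the rest:
$$E_R[v^{\rm hi}]^{1/2}\le C\!\!\sum_{1<N\le N_*}\!\!\big(N^{1/2}\|v_0\|_{L^2(d>L)}+\|v_1\|_{L^2(d>L)}\big)+C_nt^{-n}\big(\|v_0\|+\|v_1\|\big)+\mathcal H(N_*)^{1/2}.\tag{20}$$

*Upper bound in Theorem 1.* Take $N_*\asymp t^{2s/(1+s+m)}$. This is admissible because $N_*=o(t^2)$. The right side of (20) is at most
$$C\big(t^{-s}N_*^{(1+s)/2}+t^{-n}+N_*^{-m/2}\big)\mathcal N_{s,m}\le Ct^{-sm/(1+s+m)}\mathcal N_{s,m}.$$
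Since $sm/(1+s+m)<s$, adding (19) proves the bound. ∎

*Upper bound in Theorem 2.* Take the largest dyadic $N_*$ with $L(t,N_*)\ge M+2R$. Then $N_*\asymp t^2$, and the sum in (20) vanishes. Add (19) with $s=2$. ∎

*Proof of Theorem 3.* In both cases, the choices of $N_*$ above give $E_R[v^{\rm hi}]^{1/2}=o(t^{-2})$. In both cases the data lie in $L^2_s$ for some $s>2$.

Consider $v^{\rm lo}$. Because of the extra factor $N^{1/2}$, Lemma 7(b) bounds the contribution of $v_0$ by $O(t^{-3}+t^{-s})$. Apply Lemma 7(c) to $v_1$ and sum over $N\le1$. Up to errors $O(t^{-5/2}+t^{-s})$ in $L^2(\Omega_R)$ and $L^2(\mathcal E_R)$, we get $\nabla Dv^{\rm lo}=0$ and
$$v_t^{\rm lo}=\frac1\pi\Big(\int_{\mathcal E} v_1\Big)\int_0^\infty\cos(t\sqrt\lambda)\,h_{\rm lo}(\lambda)\,d\lambda,\qquad h_{\rm lo}=\sum_{N\le1}h(\cdot/N).$$
The function $h_{\rm lo}$ is smooth, equals $1$ near $0$, and has bounded support. Two integrations by parts give
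$$\int_0^\infty2\omega\,h_{\rm lo}(\omega^2)\cos(t\omega)\,d\omega=-2t^{-2}+o(t^{-2}).$$
This proves the theorem. ∎

## 6. Optimality

### 6.1 The far field of the remainder

Data with compact spectral support need not lie in $L^2_s$, because $\Psi_{1,N}$ may have an algebraic tail. The next lemma lets us remove that tail.

**Lemma 8.** *Let $K\in\mathbb N$, $N\ge1$ and $\lambda\in[N/2,2N]$. There are continuous functions $\tau_n(\lambda)$ such that*
$$\Big|\Psi_{1,N}(\lambda)(x,0)-\sum_{n=1}^{K-1}\tau_n(\lambda)x^{-n}\Big|\le C_KN|x|^{-K}\qquad(|x|\ge4R_0).$$

*Proof.* The function $\Phi=\Phi_1(\lambda)$ is harmonic and satisfies $\Phi_y+\lambda\Phi=0$ on $\mathcal E$, so it is smooth up to $\mathcal E$. Thus $V=\Phi_y+\lambda\Phi$ extends by odd reflection to a harmonic function on $|X|>R_0$.

By (12) and (2), $\|V\|_{L^2(\mathcal A_\rho)}\le CN\rho$ for $\rho\ge R_0$. The mean value property gives $|V|\le CN$ for $|X|\ge2R_0$. Hence, in polar coordinates,
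$$V=\sum_{n\ge1}V_nr^{-n}\sin n\theta,\qquad|V_n|\le CN(2R_0)^n,$$
and each $V_n$ is continuous in $\lambda$.

On $y=0$ we have $\Phi_{xx}+\lambda^2\Phi=-V_y$. For $|x|\ge4R_0$ the wave terms in (12) solve the homogeneous equation. So $\Psi_{1,N}(\cdot,0)$ is there a square-integrable solution of
$$\Psi''+\lambda^2\Psi=F,\qquad F(x)=-\sum_{n\ge1}nV_nx^{-n-1}.$$

Put $q=\sum_{k=0}^{K-1}(-1)^k\lambda^{-2k-2}F^{(2k)}$. Then $\Psi-q$ is square integrable and solves the same equation with right side $\pm\lambda^{-2K}F^{(2K)}=O(N|x|^{-2K-2})$. The homogeneous equation has no nonzero $L^2$ solution on a half-line. Variation of constants from infinity therefore gives $\Psi-q=O(N|x|^{-2K-1})$. Finally, $q$ is a convergent power series in $1/x$, and we truncate it. ∎

### 6.2 The exponent $2sm/(1+s+m)$

We construct a wave packet that reaches $\mathcal E_R$ at time $T$. Put
$$N=T^{2s/(1+s+m)},\qquad L=L(T,N).$$
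Then $L\to\infty$ as $T\to\infty$, and $L^s\asymp N^{(m+1)/2}$.

Fix $\delta\in(0,R-x_+)$, an integer $K>2s+1$, and a $K$-dimensional subspace of $C_c^\infty(1/2,2)$. For $\alpha$ in this subspace put
$$p(\lambda)=N^{-1/2}\alpha(\lambda/N)e^{i\lambda\delta}.$$
By counting dimensions, we can choose $\alpha$ with $\|\alpha\|_{L^2}=1$ and
$$\int p(\lambda)e^{iT\sqrt\lambda}\tau_n(\lambda)\,d\lambda=0\qquad(1\le n<K).\tag{21}$$
Each derivative of $\alpha$ is bounded independently of $T$, since the subspace is fixed. Take
$$v_0=U_1[pe^{iT\sqrt\lambda}]\big|_{\mathcal E},\qquad v_1=0 .$$

*Size of the data.* By (15) and (16), $\|\Lambda^kv_0\|\le C_kN^k$ for integers $k\ge0$. Hölder's inequality for the spectral measure extends this to real $k\ge0$.

For the weighted norm, insert (12). The wave terms are cut-off Fourier transforms of $pe^{iT\sqrt\lambda}$ and $S_{k1}pe^{iT\sqrt\lambda}$. These functions have $H^n$ norm $O(L^n)$ for every $n$. So the wave terms have $L^2_s$ norm $O(L^s)$.

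The remaining term is $\varrho=\int pe^{iT\sqrt\lambda}\,\Psi_{1,N}|_{\mathcal E}\,d\lambda$. By (18), $\|\varrho\|=O(T^{-n})$ for every $n$. By Lemma 8 and (21), $\|\varrho\|_{L^2_{2s}}\le CN^{3/2}$. Thus $\|\varrho\|_{L^2_s}^2\le\|\varrho\|\,\|\varrho\|_{L^2_{2s}}\le C$. Altogether,
$$\mathcal N_{s,m}^2\le CN^{m+1}.$$

*Local energy at time $T$.* By (15) and (16), the solution is $v(t)=U_1[pe^{iT\sqrt\lambda}\cos(t\sqrt\lambda)]$. Hence
$$2i\,v_t(T)=U_1[\sqrt\lambda\,p]-U_1[\sqrt\lambda\,p\,e^{2iT\sqrt\lambda}].$$
By (12) and (18), the second term is $O(T^{-n})$ in $L^2(\mathcal E_R)$.

In the first term, the outgoing waves have phase $\lambda(\delta+d_k)$ and the remainder has phase $\lambda\delta$. Integration by parts shows that both contribute $O(N^{-n})$. The incoming wave contributes
$$\chi(Nd_1)\,N\int\sqrt\mu\,\alpha(\mu)\,e^{-i\mu N(d_1-\delta)}\,d\mu .$$
By Plancherel's theorem, its squared $L^2(\mathcal E_R)$ norm is $N\big(2\pi\int\mu|\alpha|^2d\mu+o(1)\big)$. Therefore
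$$E_R(T)\ge cN\ge c'N^{-m}\mathcal N_{s,m}^2=c'\,T^{-2sm/(1+s+m)}\mathcal N_{s,m}^2 .$$
This proves optimality in Theorem 1 when $2sm/(1+s+m)\le4$.

### 6.3 The exponent $4$

If $2sm/(1+s+m)>4$, optimality follows from Theorem 3 applied to the data $(0,f)$, with $f$ given by the next lemma.

**Lemma 9.** *For every integer $K\ge2$ there is $f\in L^2_K\cap\mathcal D(\Lambda^K)$ with $\int_{\mathcal E} f\ne0$.*

*Proof.* Let $Z$ be the space of $f\in L^2(\mathbb R)$ whose Fourier transform $\hat f$ belongs to $H^K(\mathbb R\setminus\{0\})$ and is continuous at $0$. Let $\Gamma f\in\mathbb C^K$ consist of $\hat f(0)$ and the jumps at $0$ of $\hat f',\dots,\hat f^{(K-1)}$. If $\Gamma f=(1,0,\dots,0)$, then $f\in L^2_K$ and $\int f\ne0$.

Let $\mathcal R_0=(1+|\partial_x|)^{-1}$, which is bounded on $Z$. Let $\mathcal R$ be $(1+\Lambda)^{-1}$, extended by zero on $L^2(x_-,x_+)$. We claim that $\mathcal R-\mathcal R_0$ is bounded from $L^2(\mathbb R)$ to $Z$.

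For $g\in L^2(\mathbb R)$ put
$$u=(1-\zeta_{R_0})\big(D\mathcal Rg-e^{-y|\partial_x|}\mathcal R_0g\big).$$
This is a finite-energy solution of $-\Delta u=F$ in $\mathbb H$, with $u_y=u$ on $y=0$. The source $F$ is supported in $B_{2R_0}$, and $\|F\|_{L^2}\le C\|g\|_{L^2}$ by (2). Hence
$$\hat u(\xi,0)=\frac1{1+|\xi|}\int_0^{2R_0}e^{-|\xi|y}\hat F(\xi,y)\,dy,$$
so $\|u(\cdot,0)\|_Z\le C\|g\|_{L^2}$. The function $(\mathcal R-\mathcal R_0)g-u(\cdot,0)$ is supported in $[-2R_0,2R_0]$ and has $L^2$ norm at most $C\|g\|_{L^2}$. This proves the claim.

The identity
$$\mathcal R^k-\mathcal R_0^k=(\mathcal R-\mathcal R_0)\mathcal R^{k-1}+\mathcal R_0(\mathcal R^{k-1}-\mathcal R_0^{k-1})$$
shows by induction that $\mathcal R^K-\mathcal R_0^K$ is bounded from $L^2(\mathbb R)$ to $Z$.

The map $\Gamma\mathcal R_0^K:Z\to\mathbb C^K$ is onto. Choose a linear right inverse $\Theta$, and let $\Theta_\epsilon$ be $\Theta$ followed by a smooth Fourier cutoff to $|\xi|<\epsilon$ that equals $1$ near $0$. Then $\Theta_\epsilon$ is still a right inverse, and its norm as a map into $L^2$ tends to $0$ with $\epsilon$. So
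$$\Gamma\mathcal R^K\Theta_\epsilon=I+\Gamma(\mathcal R^K-\mathcal R_0^K)\Theta_\epsilon$$
is invertible for small $\epsilon$. Hence some $f$ in the range of $\mathcal R^K\Theta_\epsilon$ has $\Gamma f=(1,0,\dots,0)$. It vanishes on $(x_-,x_+)$ and belongs to $\mathcal D(\Lambda^K)$. ∎

This completes the proof of Theorem 1.

### 6.4 Data of bounded support

Fix $\vartheta\in C_c^\infty(0,R-x_+)$ with $\|\vartheta\|_{L^2}=1$. Take $v_0=0$ and $v_1=f=\vartheta(d_1)e^{-iNd_1}$, with $N$ large.

The extension $\vartheta(b_1)e^{-iNd_1-Ny}$ shows that $\|\Lambda^{1/2}f\|^2\le CN$. If $\mathcal D(\Lambda)=H^1(\mathcal E)$, the closed graph theorem also gives $\|\Lambda f\|\le CN$. By Hölder's inequality, $\mathcal N_{0,m}^2\le CN^m$ in both cases of Theorem 2.

For fixed $A_0$ and $|\lambda-N|\le A_0$, (12) gives
$$\mathcal F_1f(\lambda)=\int\vartheta(r)e^{i(\lambda-N)r}\,dr+O(N^{-1/2}).$$
By (14) and Plancherel's theorem, we can fix $A_0$ so that, for all large $N$, the spectral measure of $f$ gives mass at least $9/10$ to $[N-A_0,N+A_0]$.

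For large $T$, choose $N$ with $A_0T\le\sqrt N\le2A_0T$ and $T\sqrt N\in2\pi\mathbb Z$. On $[N-A_0,N+A_0]$ we have $|T\sqrt\lambda-T\sqrt N|\le1$, so $\cos(T\sqrt\lambda)\ge1/2$. Therefore
$$\langle v_t(T),f\rangle=\langle\cos(T\sqrt\Lambda)f,f\rangle\ge\tfrac9{20}-\tfrac1{10}.$$
Since $f$ is supported in $\mathcal E_R$ and $N\asymp T^2$, it follows that $E_R(T)\ge c\ge c'\,T^{-2m}\mathcal N_{0,m}^2$. This completes the proof of Theorem 2. ∎
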